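\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbpara}[subsubsection]{}
\newtheorem{sbrem}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On Deligne-Hodge systems and nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato asserted that a triangular change of the monodromy operators turns every Deligne-Hodge system into an infinitesimal mixed Hodge module. Brosnan, Pearlstein and Robles showed that this is false, and that it holds under a polarization hypothesis. We give an elementary proof of the corrected theorem, under a hypothesis which is also necessary. An inequality between degrees of filtrations replaces the theory of canonical splittings. We also show that the original assertion fails already in one variable.
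\end{abstract}

\section{Introduction}

\begin{para}
The subject of this paper is the main theorem of Kato's paper \cite{K} (Theorem 1.4 there). That theorem is false as stated, so it cannot be proved in its original form. We determine exactly when its conclusion holds, and we prove for all systems the part of the conclusion which does not involve a bilinear form. The proof uses only linear algebra.
\end{para}

\begin{para}
Let $H=(V,W,N_1,\dots,N_n,F)$ be a Deligne-Hodge system (DH system; see \ref{DH}). It comes with a chain of relative monodromy filtrations $W=W^{(0)},W^{(1)},\dots,W^{(n)}$. For a family $a=(a_{j,k})_{1\leq k\leq j\leq n}$ of positive real numbers, put
$$H_a=(V,W,N'_1,\dots,N'_n,F),\qquad N'_j=\sum_{k=1}^j a_{j,k}N_k.$$
Call $a$ {\it $c$-steep} if $a_{j,k}>c\,a_{j,k+1}$ whenever $k<j$. The assertion in \cite{K} is that, for large $c$ and every $c$-steep $a$, $H_a$ is an infinitesimal mixed Hodge module (IMHM; see \ref{IMHM}).

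Brosnan, Pearlstein and Robles found a counterexample in two variables (\cite{BPR}, \S 6.2) and proved the assertion under a graded polarization condition (\cite{BPR}, \S 6.4). The error is acknowledged in the introduction of \cite{KNU2}.

We define {\it graded polarizable} in \ref{pol}. It means that each $\gr^W_w$ has a form, compatible with the $N_j$ and with $F$, whose associated graded form polarizes one explicitly given Hodge structure.
\end{para}

\begin{thm}\label{main}
Let $H$ be a DH system of $n$ variables. There is $c>0$ such that (1) and (2) hold for every $c$-steep family $a$.

\medskip
(1) For $1\leq j\leq n$, the relative monodromy filtration of $N'_j$ with respect to $W$ exists and equals $W^{(j)}$. If all $x_j>0$ and $a_{n,n}x_n>c$, then $(V,W,\exp(\sum_j ix_jN'_j)F)$ is a mixed Hodge structure.

\medskip
(2) If $H$ is graded polarizable, then $H_a$ is an IMHM.

\medskip\noindent
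In the other direction:

\medskip
(3) If $H_a$ is an IMHM for a single family $a$ of positive numbers, then $H$ is graded polarizable.
\end{thm}

By (3), the hypothesis in (2) cannot be weakened. It is formulated here independently of \cite{BPR}, but every sufficient condition implies it. Hence (2) covers all the systems covered in \cite{BPR}; see also \ref{compare}.

\begin{thm}\label{counter}
For every $n\geq 1$, there is a DH system $H$ of $n$ variables with $\dim V=4$ such that no $H_a$ is an IMHM.
\end{thm}

\begin{para}
The argument in \cite{K} attaches an SL(2)-orbit to $H$ and moves $H$ toward it by a torus. The same SL(2)-orbits are used in \cite{BPR}, \S 6. Their construction is the difficult part. In \cite{K} it uses the canonical splitting of a mixed Hodge structure (\cite{CKS}), two splitting theorems of Deligne (\cite{S}), his theorem comparing the two kinds of splitting (\cite{BP}), and a result from the SL(2)-orbit theory of mixed Hodge structures (\cite{KNU1}).

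We use none of these. Any simultaneous splitting of the $W^{(j)}$ serves the purpose, and its existence follows from the inequality in Lemma \ref{ineq}. The only results quoted without proof are the standard facts in \ref{rel}, \ref{mhs} and \ref{sl2}.
\end{para}

\begin{para}
The following ideas are borrowed. The rescaling in Section 4.1, and its use for Theorem \ref{main} (1) and (2), follow \cite{K}, 3.3.9 and Section 4.1, and go back to \cite{CKS}. The existence of a simultaneous splitting and of the $\mathfrak{sl}(2)$-actions is due to Deligne (see \cite{S}); what changes here is the proof. Distributivity of weight filtrations was used in the polarized case by Kashiwara \cite{Kas1}. The proof of Lemma \ref{lattice} imitates the proof that semistable subobjects of maximal slope form a lattice (\cite{HN}, and \cite{FW} for filtered vector spaces).
\end{para}

\section{Deligne-Hodge systems}

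Vector spaces are finite dimensional, filtrations are finite, and Hodge structures are real. Subspaces and quotients carry the induced filtrations.

\subsection{Definitions}

\begin{sbpara}\label{rel}
Let $L$ be an increasing filtration on $V$, preserved by a nilpotent operator $N$. We write $M=M(N,L)$, and call $M$ the {\it relative monodromy filtration}, if $NM_r\subset M_{r-2}$ for all $r$ and
$$N^m:\gr^M_{w+m}\gr^L_wV\to\gr^M_{w-m}\gr^L_wV$$
is bijective for all $w$ and all $m\geq 0$. There is at most one such $M$ (\cite{D2}, 1.6.13). The definition is unaffected by multiplying $N$ by a non-zero scalar, by shifting both filtrations equally, or by passing to the dual space.
\end{sbpara}

\begin{sbpara}\label{DH}
A {\it DH system} (\cite{K}, 2.1.2) consists of a real vector space $V$, an increasing filtration $W$, operators $N_1,\dots,N_n$, and a decreasing filtration $F$ of $V_\C$, subject to the following conditions.

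\smallskip
(a) The $N_j$ are commuting nilpotent operators preserving $W$.

(b) Starting from $W^{(0)}=W$, the filtrations $W^{(j)}=M(N_j,W^{(j-1)})$ exist for $1\leq j\leq n$.

(c) If $0\leq k<j$ and $U=W^{(k)}_w$, then $W^{(j)}|_U=M(N_j|_U,W^{(j-1)}|_U)$.

(d) Every $N_j$ preserves every $W^{(k)}$, and lowers it by $2$ when $k\geq j$.

(f1) $N_jF^p\subset F^{p-1}$ for all $j,p$.

(f2) $(V,W^{(n)},F)$ is a mixed Hodge structure, and every $W^{(k)}_w$ ($0\leq k\leq n$) is a mixed Hodge substructure.

\smallskip
The cases $k=j-1$ of (c) and $k=n$ of (f2) are automatic. The case $k=0$ of (f2) is missing from the printed definition in \cite{K}, but it is used there, in the proof of Lemma 2.2.2.
\end{sbpara}

\begin{sbpara}\label{IMHM}
A real $(-1)^w$-symmetric form $Q$ {\it polarizes} a Hodge structure $F$ of weight $w$ if $Q(F^p,F^{w+1-p})=0$ for all $p$ and the Hermitian form $Q(C_Fu,\bar v)$ is positive definite. Here $C_F$ is the Weil operator. We express the first condition by saying that $F$ is {\it isotropic}.

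An {\it IMHM} (\cite{Kas2}; we follow \cite{K}, 2.1.9) is a tuple $(V,W,N_1,\dots,N_n,F)$ satisfying (a), (f1) and the following conditions.

\smallskip
(g) Each $\gr^W_w$ has a non-degenerate $(-1)^w$-symmetric form $Q$ for which all $N_j$ are skew, and such that $\exp(\sum_j ix_jN_j)F$ induces on $\gr^W_w$ a Hodge structure of weight $w$ polarized by $Q$ once all $x_j$ are large.

(h) $M(N_j,W)$ exists for every $j$.

\smallskip
Call a form on $\gr^W_w$ {\it compatible} if it is non-degenerate and $(-1)^w$-symmetric, all $N_j$ are skew, and $F$ is isotropic. A form as in (g) is compatible, because $\exp(\sum_j ix_jN_j)$ is an isometry. The systems $H$ and $H_a$ have the same compatible forms, because their operators span the same space.
\end{sbpara}

\subsection{Two standard facts}

\begin{sbpara}\label{mhs}
Kernels and cokernels of morphisms of mixed Hodge structures are mixed Hodge structures, and morphisms are strict for both filtrations (\cite{D1}, 2.3.5). Apply this to $U\oplus U'\to V$, where $U,U'$ are substructures of $(V,W^{(n)},F)$. We find that $U\cap U'$ and $U+U'$ are substructures, and that
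$$W^{(n)}_w(U+U')=W^{(n)}_wU+W^{(n)}_wU',\qquad F^p(U+U')=F^pU+F^pU'.$$
\end{sbpara}

\begin{sbpara}\label{sl2}
Let $E=\bigoplus_{m\in\Z}E_m$, let $h$ act on $E_m$ by $m$, and let $[h,N]=-2N$. Call $(N,h)$ a {\it Lefschetz pair} if $N^m:E_m\to E_{-m}$ is bijective for all $m\geq 0$. By the representation theory of $\mathfrak{sl}(2)$, this holds if and only if there is an operator $X$ with $[h,X]=2X$ and $[X,N]=h$. An operator commuting with $N$ and $h$ then commutes with $X$, since it is a lowest weight vector of weight $0$ in $\mathrm{End}(E)$.
\end{sbpara}

\section{Splittings and SL(2)-orbits}

We fix a DH system $H$.

\subsection{Degrees of filtrations}

\begin{sbpara}\label{deg}
For a space $A$ with an increasing filtration $L$, put
$$d_L(A)=\sum_w w\dim\gr^L_wA=r\dim A-\sum_{w<r}\dim L_wA\qquad(r\gg 0).$$
The first expression gives (1) below, and the second gives (2) and (3).

\smallskip
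(1) $d_L(A/U)=d_L(A)-d_L(U)$ for $U\subset A$.

(2) If $f:A\to B$ is bijective and $f(L_wA)\subset L_wB$ for all $w$, then $d_L(B)\leq d_L(A)$. Equality forces $f(L_wA)=L_wB$ for all $w$.

(3) For $U,U'\subset A$, we have $d_L(U+U')+d_L(U\cap U')\leq d_L(U)+d_L(U')$. Equality holds if and only if $L_w(U+U')=L_wU+L_wU'$ for all $w$.
\end{sbpara}

\begin{sblem}\label{ineq}
Let $M=M(N,L)$ on $V$, and let $U\subset V$ be stable under $N$. Then $d_M(U)\leq d_L(U)$. Equality holds if $M|_U=M(N|_U,L|_U)$.
\end{sblem}

\begin{proof}
Let $U_r$ be the image of $U\cap M_r$ in $\gr^M_rV$, with the filtration $L$ restricted from $\gr^M_rV$. Put $u(w,r)=\dim\gr^L_wU_r$. The bijection $\gr^M_rU\to U_r$ respects $L$, so \ref{deg} (1) and (2) give
$$d_L(U)\geq\sum_{w,r}w\,u(w,r),\qquad\text{while}\qquad d_M(U)=\sum_{w,r}r\,u(w,r).$$
Now $\gr^L_wU_r$ is a subspace of $\gr^L_w\gr^M_rV=\gr^M_r\gr^L_wV$, and $NU_r\subset U_{r-2}$. Hence $N^m$ embeds $\gr^L_wU_{w+m}$ in $\gr^L_wU_{w-m}$, and
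$$d_L(U)-d_M(U)\geq\sum_w\sum_{m>0}m\,\bigl(u(w,w-m)-u(w,w+m)\bigr)\geq 0.$$
For the last assertion we may replace $V$ by $U$, and then all these inequalities are equalities.
\end{proof}

\begin{sbpara}\label{Lj}
Write $d_j$ for $d_{W^{(j)}}$. By Lemma \ref{ineq}, a subspace $U$ stable under $N_1,\dots,N_n$ satisfies
$$d_0(U)\geq d_1(U)\geq\dots\geq d_n(U).$$
Let $\cL_j$ be the set of those $U$ which are stable under $N_1,\dots,N_n$, are mixed Hodge substructures of $(V,W^{(n)},F)$, and satisfy $d_j(U)=d_n(U)$. For such $U$ we have $d_k(U)=d_j(U)$ for all $k\geq j$.
\end{sbpara}

\begin{sblem}\label{lattice}
The set $\cL_j$ contains $W^{(k)}_w$ for all $k\leq j$ and all $w$. It is closed under sums and intersections, and for $U,U'\in\cL_j$ we have
$$W^{(j)}_w(U+U')=W^{(j)}_wU+W^{(j)}_wU'\qquad\text{for all }w.$$
\end{sblem}

\begin{proof}
The first assertion follows from (d), (f2), (c) and the equality in Lemma \ref{ineq}. Put $\Delta=d_j-d_n$. By \ref{mhs}, $U+U'$ and $U\cap U'$ are substructures, and \ref{deg} (3) is an equality for $d_n$. Therefore
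$$0\leq\Delta(U+U')+\Delta(U\cap U')\leq\Delta(U)+\Delta(U')=0.$$
Both terms in the middle are non-negative by \ref{Lj}, so both vanish. Thus $U+U'$ and $U\cap U'$ lie in $\cL_j$, and \ref{deg} (3) is an equality for $d_j$.
\end{proof}

\subsection{A simultaneous splitting}

\begin{sbpara}\label{G}
For $\mu=(\mu_0,\dots,\mu_n)\in\Z^{n+1}$, put
$$V_\mu=\bigcap_k W^{(k)}_{\mu_k},\qquad V'_\mu=\sum_k V_{\mu-\delta_k},\qquad G_\mu=V_\mu/V'_\mu,\qquad G=\bigoplus_\mu G_\mu,$$
where $\delta_0,\dots,\delta_n$ are the unit vectors. We write $\nu\leq\mu$ if $\nu_k\leq\mu_k$ for all $k$, and $\nu<\mu$ if moreover $\nu\neq\mu$.

By \ref{mhs}, $G_\mu$ is a subquotient of the mixed Hodge structure $V$, and it is pure of weight $\mu_n$. Let $\hat F$ be the direct sum of the Hodge filtrations of the $G_\mu$. Put $\ep_j=\delta_j+\dots+\delta_n$. By (a), (d) and (f1), the $N_j$ induce commuting operators
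$$\hat N_j:G_\mu\to G_{\mu-2\ep_j}$$
of Hodge type $(-1,-1)$.

Choose any real linear sections $G_\mu\to V_\mu$, and let $s:G\to V$ be their sum.
\end{sbpara}

\begin{sbprop}\label{split}
The map $s$ is bijective. If we identify $V$ with $G$ by $s$, the following hold.

\smallskip
(1) $W^{(j)}_w=\bigoplus_{\mu_j\leq w}G_\mu$.

(2) $N_j-\hat N_j$ maps $G_\mu$ into $\bigoplus_{\nu<\mu-2\ep_j}G_\nu$.

(3) $F=g\hat F$ for an automorphism $g$ of $G_\C$ such that $g-1$ maps $G_{\mu,\C}$ into $\bigoplus_{\nu<\mu}G_{\nu,\C}$.
\end{sbprop}

\begin{proof}
We first show $\dim G=\dim V$. For a shorter index $\lambda=(\lambda_0,\dots,\lambda_{j-1})$ with $1\leq j\leq n$, define $V_\lambda$, $V'_\lambda$, $G_\lambda$ by the same formulas, using only $W^{(0)},\dots,W^{(j-1)}$. The summands $V_{\lambda-\delta_k}$ of $V'_\lambda$ lie in $\cL_j$. Hence Lemma \ref{lattice} gives $V'_\lambda\cap W^{(j)}_r=\sum_{k<j}V_{(\lambda-\delta_k,r)}$, and so
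$$\gr^{W^{(j)}}_rG_\lambda=V_{(\lambda,r)}\big/\bigl(V_{(\lambda,r-1)}+(V'_\lambda\cap W^{(j)}_r)\bigr)=G_{(\lambda,r)}.$$
Thus $G$ arises from $\gr^WV$ by taking associated graded spaces $n$ times, which preserves the dimension.

Next, $V_\mu=s(G_\mu)+\sum_kV_{\mu-\delta_k}$, and $V_\mu=0$ as soon as one coordinate of $\mu$ is small enough. By induction, $V_\mu=\sum_{\nu\leq\mu}s(G_\nu)$. Hence $s$ is surjective, and so bijective. The same formula gives (1) and (2).

For (3), choose complex sections $G_{\mu,\C}\to V_{\mu,\C}$ which send $\hat F^p$ into $F^p$ for all $p$, and let $s'$ be their sum. By \ref{mhs}, $F^pV'_\mu=\sum_kF^pV_{\mu-\delta_k}$. The same induction now gives $F^pV_\mu=\sum_{\nu\leq\mu}s'(\hat F^pG_\nu)$. So $s'$ is bijective and $F=s'\hat F$. Since $s'-s$ maps $G_{\mu,\C}$ into $V'_{\mu,\C}$, we can take $g=s^{-1}s'$.
\end{proof}

We keep this identification from now on. In particular, $\gr^W_w$ is identified with
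$$G(w)=\bigoplus_{\mu_0=w}G_\mu .$$

\subsection{The associated SL(2)-orbit}

For $1\leq j\leq n$, let $h_j$ act on $G_\mu$ by $\mu_j-\mu_{j-1}$. Then $[h_j,\hat N_j]=-2\hat N_j$, and $[h_j,\hat N_k]=0$ for $k\neq j$. All these operators preserve each $G(w)$.

\begin{sbprop}\label{orbit}
On each $G(w)$, the following hold.

\smallskip
(1) $(\hat N_j,h_j)$ is a Lefschetz pair for every $j$.

(2) $(\hat N_1+\dots+\hat N_j,\ h_1+\dots+h_j)$ is a Lefschetz pair for every $j$.

(3) $I=\exp(\sum_{j=1}^n i\hat N_j)\hat F$ is a Hodge structure of weight $w$.
\end{sbprop}

\begin{proof}
We prove (1). Fix $r\in\Z$ and $m\geq 0$, and consider the bijection
$$f=N_j^m:\ A=\gr^{W^{(j)}}_{r+m}\gr^{W^{(j-1)}}_rV\ \longrightarrow\ B=\gr^{W^{(j)}}_{r-m}\gr^{W^{(j-1)}}_rV.$$
We claim that, for all $v\in\Z$,
$$f(W^{(k)}_vA)=W^{(k)}_vB\quad(k<j),\qquad f(W^{(k)}_vA)=W^{(k)}_{v-2m}B\quad(k\geq j).$$
For $k<j$, this follows from (c). For $k\geq j$, the inclusion $\subset$ follows from (d). By Lemma \ref{lattice}, each of $A$ and $B$ is a quotient of one member of $\cL_j$ by another. Hence \ref{Lj} and \ref{deg} (1) give
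$$d_k(A)=d_j(A)=(r+m)\dim A,\qquad d_k(B)=d_j(B)=(r-m)\dim B.$$
So $d_k(A)=d_k(B)+2m\dim B$, and \ref{deg} (2), applied with the shifted filtration on $B$, proves the claim.

By \ref{split} (1), $A$ is the sum of the $G_\mu$ with $(\mu_{j-1},\mu_j)=(r,r+m)$, and these $G_\mu$ are recovered from the filtrations of $A$ by the formulas in \ref{G}. The same applies to $B$. By the claim, $f$ therefore induces bijections $\hat N_j^m:G_\mu\to G_{\mu-2m\ep_j}$. This is (1).

We prove (2). Let $X_k$ be attached to $(\hat N_k,h_k)$ as in \ref{sl2}. For $l\neq k$, both $\hat N_l$ and $h_l$ commute with $\hat N_k$ and $h_k$, hence with $X_k$. So $X_1+\dots+X_j$ satisfies the relations in \ref{sl2} for the pair in (2).

We prove (3). Put $\hat N=\sum_{j=1}^n\hat N_j$. The operator $h_1+\dots+h_n$ acts on $G_\mu\subset G(w)$ by $\mu_n-w$. Let $P_m$ be the kernel of $\hat N^{m+1}$ in its eigenspace for $m\geq 0$. Since $\hat N$ has type $(-1,-1)$, $P_m$ is a Hodge structure of weight $w+m$, and the primitive decomposition given by (2) is an isomorphism
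$$(G(w),\hat N,\hat F)\cong\bigoplus_{m\geq 0}P_m\otimes\mathrm{Sym}^m(S).$$
Here $\hat N$ acts trivially on the factor $P_m$, and $S=\R e\oplus\R e'$ with $e$ of type $(0,0)$, $e'$ of type $(-1,-1)$, $\hat Ne=e'$, $\hat Ne'=0$. On $S$, the only proper non-zero step of $\exp(i\hat N)\hat F$ is the line $\C(e+ie')$, in degree $0$. This line is not real, so it defines a Hodge structure of weight $-1$. Thus $I$ has weight $(w+m)-m=w$ on each summand.
\end{proof}

\subsection{Polarizations}

\begin{sblem}\label{orth}
Let $Q$ be a compatible form on $\gr^W_w=G(w)$. For summands $G_\mu,G_\nu$ of $G(w)$, we have $Q(G_\mu,G_\nu)=0$ unless $\mu_j+\nu_j\geq 2w$ for all $j$.
\end{sblem}

\begin{proof}
The relation $W^{(j)}=M(N_j,W^{(j-1)})$ holds on $W_w$ and on $W_{w-1}$ by (c). It passes to their quotient by \ref{split} (1). Since $Q$ is non-degenerate and the $N_j$ are skew, the filtrations $r\mapsto(W^{(j)}_{2w-1-r})^\perp$ on $\gr^W_w$ satisfy the same relations (\ref{rel}). For $j=0$ this filtration is $W^{(0)}$. By uniqueness and induction, it is $W^{(j)}$ for every $j$. So $W^{(j)}_r$ is orthogonal to $W^{(j)}_{2w-1-r}$.
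\end{proof}

\begin{sbpara}\label{pol}
Let $\hat Q$ be the form on $G(w)$ which agrees with $Q$ on $G_\mu\times G_\nu$ if $\mu+\nu=(2w,\dots,2w)$, and is zero on the other pairs of summands. By Lemma \ref{orth}, it does not depend on $s$.

We call $H$ {\it graded polarizable} if, for every $w$, there is a compatible form $Q$ on $\gr^W_w$ such that $\hat Q$ polarizes the Hodge structure $(G(w),I)$.
\end{sbpara}

\begin{sbrem}\label{compare}
This remark is not used below. Deligne's splitting is one possible choice of $s$, and for that choice $(\hat N_1,\dots,\hat N_n,\hat F)$ is the SL(2)-orbit of \cite{K}, 3.3.2. A form which polarizes this orbit in the sense of \cite{K}, 3.2.7 is homogeneous, so $\hat Q=Q$. Hence $H$ is graded polarizable whenever compatible forms polarize its SL(2)-orbit. The gap in \cite{K}, 4.1.2 is that the forms chosen there need not be compatible with $H$.
\end{sbrem}

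\section{Proofs of the theorems}

\subsection{Rescaling}

\begin{sbpara}
For $y\in\R_{>0}^n$, put
$$F(y)=\exp\Bigl(\sum_{j=1}^n iy_jN_j\Bigr)F,\qquad t_j=(y_j/y_{j+1})^{1/2}\quad(1\leq j\leq n),$$
with $y_{n+1}=1$. We write $y\to\infty$ to mean that all $t_j$ tend to $\infty$. Fix $w$, and let $\beta(y)$ be the real automorphism of $\gr^W_w=G(w)$ which acts on $G_\mu$ by $\prod_{j=1}^n t_j^{\mu_j-w}$. It preserves $\hat F$ and all $W^{(j)}$. For a compatible form $Q$, put $Q_y(u,v)=Q(\beta(y)^{-1}u,\beta(y)^{-1}v)$.
\end{sbpara}

\begin{sblem}\label{limit}
On $\gr^W_w$, as $y\to\infty$,
$$\beta(y)\,y_jN_j\,\beta(y)^{-1}\to\hat N_j,\qquad\beta(y)F(y)\to I,\qquad Q_y\to\hat Q.$$
Moreover, $\hat Q$ is non-degenerate.
\end{sblem}

\begin{proof}
Conjugation by $\beta(y)$ multiplies a map $G_\mu\to G_{\mu-\rho}$ between summands of $G(w)$ by $\prod_{k=1}^n t_k^{-\rho_k}$. For $\rho=2\ep_j$, this factor is $y_j^{-1}$. So \ref{split} (2) gives the first limit, and \ref{split} (3) gives $\beta(y)g\beta(y)^{-1}\to 1$. The second limit follows, because
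$$\beta(y)F(y)=\exp\Bigl(\sum_j i\beta(y)y_jN_j\beta(y)^{-1}\Bigr)\cdot\beta(y)g\beta(y)^{-1}\cdot\hat F.$$
On $G_\mu\times G_\nu$ we have $Q_y=\prod_j t_j^{2w-\mu_j-\nu_j}\,Q$, so Lemma \ref{orth} gives the third limit.

The exponent of $t_j$ in $\det\beta(y)$ is the trace of $h_1+\dots+h_j$, which is $0$ by \ref{orbit} (2). Hence all $Q_y$, and their limit $\hat Q$, have the same determinant as $Q$.
\end{proof}

\subsection{On Theorem \ref{main}}

\begin{sbpara}\label{choice}
If $H$ is graded polarizable, fix forms $Q$ as in \ref{pol}. We claim that there is $c>0$ such that the following hold for all $w$ whenever $y_j>c\,y_{j+1}$ for $1\leq j\leq n$.

\smallskip
(i) $(\sum_{k\leq j}y_kN_k)^m:\gr^{W^{(j)}}_{w+m}\gr^W_w\to\gr^{W^{(j)}}_{w-m}\gr^W_w$ is bijective for all $j$ and all $m\geq 0$.

(ii) $F(y)$ is a Hodge structure of weight $w$ on $\gr^W_w$.

(iii) If $H$ is graded polarizable, $Q$ polarizes this Hodge structure.

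\smallskip
In (iii), $F(y)$ is isotropic for every $y$ because $Q$ is compatible, so only positivity has to be shown. Transport the three statements by $\beta(y)$. They become finitely many open conditions on the objects in Lemma \ref{limit}: certain maps are bijective, a filtration is opposite to its conjugate, and a Hermitian form is positive definite. (The Weil operator depends continuously on the Hodge structure.) These conditions hold at the limit, by \ref{orbit} (2), \ref{orbit} (3) and \ref{pol} respectively. This proves the claim.
\end{sbpara}

\begin{sbpara}
We prove (1) and (2) of Theorem \ref{main}, with this $c$. Let $a$ be $c$-steep.

A large multiple of $(a_{j,1},\dots,a_{j,j})$ forms the first $j$ coordinates of some $y$ as in \ref{choice}. So (i) and (d) give $W^{(j)}=M(N'_j,W)$.

Next, we have
$$\sum_j x_jN'_j=\sum_k y_kN_k\qquad\text{for}\qquad y_k=\sum_{j\geq k}a_{j,k}x_j.\leqno(*)$$
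If all $x_j>0$, then $y_k>c\,y_{k+1}$ for $k<n$. If also $y_n=a_{n,n}x_n>c$, then (ii) and (iii) apply. Now (ii) completes the proof of (1), and (iii) gives condition (g) for $H_a$. Condition (h) is part of (1), and (a) and (f1) are inherited from $H$. This proves (2).
\end{sbpara}

\begin{sbpara}
We prove (3) of Theorem \ref{main}. Let $H_a$ be an IMHM, and let $Q$ be its form on $\gr^W_w$. It is compatible with $H$ (\ref{IMHM}).

Solve the triangular system $(*)$ for $x$. Then $x_j$ is $y_j/a_{j,j}$ plus a fixed linear combination of $y_{j+1},\dots,y_n$. So all $x_j$ tend to $+\infty$ as $y\to\infty$. Hence $Q$ eventually polarizes $F(y)$, that is, $Q_y$ eventually polarizes $\beta(y)F(y)$.

By Lemma \ref{limit}, $I$ is isotropic for $\hat Q$, and the Hermitian form $\hat Q(C_Iu,\bar v)$ is positive semi-definite. It is non-degenerate because $\hat Q$ is, so it is positive definite. Thus $H$ is graded polarizable. \qed
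\end{sbpara}

\subsection{On Theorem \ref{counter}}

\begin{sbpara}
Let $V$ have the basis $u_2,u_0,u_{-2},v$, and let $W$ be pure of weight $0$. Put
$$N_1u_2=u_0,\qquad N_1u_0=u_{-2},\qquad N_1u_{-2}=N_1v=0,\qquad N_j=0\quad(j\geq 2),$$
$$F^2=0,\qquad F^1=\C(u_2+iv),\qquad F^0=\C u_2+\C u_0+\C v,\qquad F^{-1}=V_\C.$$
For every $j\geq 1$, $W^{(j)}$ is the filtration which gives $u_r$ the weight $r$ and $v$ the weight $0$. On its three graded pieces, $F$ induces Hodge structures of types $(1,1)$, $(0,0)$ and $(-1,-1)$. This gives (f2). Condition (f1) holds because $N_1F^1=\C u_0\subset F^0$, and (a)--(d) are immediate. So we have a DH system $H$.

Suppose that some $H_a$ is an IMHM. Then $H$ has a compatible form $Q$ (\ref{IMHM}). Since $N_1$ is skew and kills $v$, the vector $v$ is orthogonal to $u_0$ and $u_{-2}$. Since $Q(F^1,F^0)=0$, we have
$$Q(u_2,v)+i\,Q(v,v)=0.$$
As $Q$ is real, $v$ is also orthogonal to $u_2$ and to itself. So $Q$ is degenerate, a contradiction. \qed
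\end{sbpara}

\end{document}
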